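\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}

\title{Sinkhorn Scaling Preserves the Circular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to generate a random doubly stochastic matrix is to rescale the rows and columns of a nonnegative matrix with independent entries. The entries and singular values of the result have been studied in detail. Its eigenvalues are harder to analyze, because every scaling factor depends on the whole matrix and non-Hermitian spectra are unstable under small perturbations. We prove that the random scaling factors can be replaced by those of the mean matrix without changing the eigenvalue distribution asymptotically. The entries may be discrete and have different distributions, and the prescribed row and column sums need not be uniform. In particular, the doubly stochastic scaling of an i.i.d.\ matrix obeys the circular law for every nonnegative entry distribution with finite positive variance. The main step is a lower bound on the smallest singular value under a diagonal perturbation that is computed from the matrix itself. We also determine the leading order of the second eigenvalue under a fourth moment assumption, and show that the circular law for random Markov matrices holds in probability without the density assumption of Bordenave, Caputo, and Chafa\"i.
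\end{abstract}

\section{Introduction}
Scaling a matrix to prescribed row and column sums is a basic operation in contingency table analysis, optimal transport, and numerical linear algebra; see the survey~\cite{idel}. Let $A$ be a nonnegative $n\times n$ matrix, and let $r,c\in\mathbb{R}^n$ be positive vectors with equal sums. One looks for positive vectors $x$ and $y$ such that
\begin{equation}\label{eq:scaling}
P=\frac1n D(x)AD(y)\qquad\text{satisfies}\qquad P\one=r,\quad P^T\one=c,
\end{equation}
where $D(x)$ is the diagonal matrix formed from $x$, and $\one$ is the all-ones vector. We call $P$ the \textit{Sinkhorn scaling} of $A$~\cite{sinkhorn}. If $r=c=\one$, then $P$ is the transition matrix of a Markov chain with uniform stationary distribution, and its eigenvalues govern the relaxation of that chain.

We study these eigenvalues when $A$ is large and random. For an $n\times n$ matrix $M$, we order the eigenvalues so that $|\lambda_1(M)|\geq\dots\geq|\lambda_n(M)|$, and write $\mu_M=n^{-1}\sum_k\delta_{\lambda_k(M)}$ for the \textit{empirical spectral distribution}. The singular values are denoted by $s_1(M)\geq\dots\geq s_n(M)$.

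\subsection{Matrices with independent entries}
Suppose that the entries of $A$ are i.i.d.\ with variance $\sigma^2\in(0,\infty)$. The \textit{circular law} states that $\mu_{A/(\sigma\sqrt n)}$ converges weakly, in probability, to the uniform distribution on the unit disk. In this generality it is due to Tao and Vu~\cite{taovu}, and the mean of the entries may be arbitrary~\cite{taovu,chafai}. Its history is reviewed in~\cite{around}.

Following Girko, the proofs proceed through the logarithm of the characteristic polynomial. We use this method in the form of the \textit{replacement principle}~\cite[Theorem~2.1]{taovu}. For two sequences of random $n\times n$ matrices, write $\mu_M\approx\mu_N$ if $\int f\,d\mu_M-\int f\,d\mu_N\to0$ in probability for every continuous $f$ with compact support. The principle asserts that $\mu_M\approx\mu_N$ whenever $n^{-1}(\|M\|_F^2+\|N\|_F^2)$ is bounded in probability and
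\begin{equation}\label{eq:replacement}
\frac1n\log|\det(M-zI)|-\frac1n\log|\det(N-zI)|\overset{p}{\longrightarrow}0
\end{equation}
for almost every $z\in\mathbb{C}$. One exponentially small singular value can violate~\eqref{eq:replacement}. Hence, it is not enough to know that $M$ and $N$ are close in norm.

\subsection{Stochastic and doubly stochastic matrices}
Bordenave, Caputo, and Chafa\"i~\cite{bcc} proved the circular law for the Markov matrix obtained by dividing each row of an i.i.d.\ matrix by its sum. This normalization leaves the rows independent. Their theorem assumes that the entries have a bounded density, a requirement they describe as technical. For matrices drawn uniformly from the set of all doubly stochastic matrices, the circular law was conjectured by Chatterjee, Diaconis, and Sly~\cite{cds} and proved by Nguyen~\cite{nguyen}.

The ensembles generated by~\eqref{eq:scaling} were investigated by Cappellini, Sommers, Bruzda, and \.Zyczkowski~\cite{csbz}, who derived formulas for their densities; see also~\cite{mccullagh}. Landa~\cite{landa} showed that the scaling factors of a positive random matrix concentrate around those of its mean. More recently, Duan, Lyu, and Powell~\cite{dlp} established scaling limits for $P$ and studied the singular values of its fluctuations.

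These results leave open the limiting distribution of the eigenvalues of $P$. To our knowledge it was not known even for Bernoulli entries. The difficulty has three sources. Neither the rows nor the columns of $P$ are independent, and for discrete entries there is no density to integrate against. Moreover, the scaling factors fluctuate on the scale $n^{-1/2}$, far above the scale $n^{-1}$ of the smallest singular value that must be controlled.

\subsection{Our approach and contributions}
We determine the limit under the same moment assumption as in the classical circular law. If the entries of $A$ are i.i.d.\ with mean $1$ and variance $\sigma^2\in(0,\infty)$, and $r=c=\one$, then the eigenvalues of $\sqrt n P/\sigma$ become uniformly distributed on the unit disk (Corollary~\ref{cor:circular}). This follows from a comparison theorem for independent entries with unequal distributions and general $r$ and $c$ (Theorem~\ref{thm:main}).

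The proof rests on the fact that the scaling factors respond very weakly to changes in a few entries. Suppose that a shifted version of $A/\sqrt n$ is nearly singular, with approximate left and right null vectors $u$ and $v$. Changing $A_{ij}$ by a constant affects the associated bilinear form directly by about $|u_iv_j|/\sqrt n$, which is at least of order $n^{-3/2}$ for many pairs $(i,j)$. We show that the indirect effect, through all the scaling factors together, is typically $o(n^{-3/2})$. A classical anti-concentration inequality can then be applied to a fixed number of entries in a single row.

Section~\ref{sec:main} develops this argument and states the main results. Section~\ref{sec:beyond} treats the second eigenvalue and row normalization. The longer proofs are collected in the appendices.

\section{Derivation and main results}\label{sec:main}
Throughout, $n\to\infty$, and an event holds \textit{with high probability} if its probability tends to $1$. We use $o_p$ and $O_p$ for orders in probability, and $\|\cdot\|_2$ for both the Euclidean norm and the operator norm.

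\subsection{Reduction to a diagonal perturbation}\label{sec:reduction}
We work with the following model, in which the distribution of $A_{ij}$ may depend on $i$, $j$, and $n$.

\begin{cond}\label{cond:model}
The entries of $A$ are independent and nonnegative. There are a constant $\kappa\in(0,1)$ and a function $\omega(t)$ tending to $0$ as $t\to\infty$, both independent of $i,j,n$, such that
\[
\E A_{ij}\geq\kappa,\qquad \operatorname{Var}A_{ij}\geq\kappa,\qquad \E\big[A_{ij}^2\,\ind(A_{ij}>t)\big]\leq\omega(t).
\]
The vectors $r,c\in[\kappa,\kappa^{-1}]^n$ are deterministic and have equal sums.
\end{cond}

The requirements on $A$ hold for i.i.d.\ entries with any fixed nonnegative distribution of finite positive variance. They also hold, for example, for Poisson entries whose rates vary arbitrarily within a compact subset of $(0,\infty)$.

The entries of $\E A$ lie in $[\kappa,C]$ for some constant $C$. By Sinkhorn's theorem~\cite{sinkhorn}, every positive matrix can be scaled, so~\eqref{eq:scaling} has a solution $(x^0,y^0)$ with $\E A$ in place of $A$. Normalizing $\sum_jy_j^0=n$, the row equations give $\kappa/C\leq x_i^0\leq\kappa^{-2}$. The column equations then bound $y_j^0$ above and below by positive constants. Define
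\begin{equation}\label{eq:population}
\widetilde P=\frac1nD(x^0)AD(y^0).
\end{equation}
This matrix has independent entries, and our goal is to compare its spectrum with that of $P$.

The matrix $D(x^0)AD(y^0)$ satisfies Condition~\ref{cond:model} with different $\kappa$ and $\omega$, and it has the same Sinkhorn scaling as $A$. We may therefore assume that
\begin{equation}\label{eq:balanced}
n^{-1}\E A\ \text{ has row sums $r$ and column sums $c$},
\end{equation}
in which case $\widetilde P=A/n$. If~\eqref{eq:scaling} has a solution that is unique up to the substitution $(x,y)\mapsto(tx,y/t)$, we set
\begin{equation}\label{eq:weights}
d_k(A)=\frac{1}{x_ky_k},\qquad k=1,\dots,n.
\end{equation}
Otherwise we set $d(A)=\one$ and $P=\widetilde P$. In both cases $P$ is similar to $n^{-1}D(d)^{-1}A$. Consequently,
\begin{equation}\label{eq:M}
\det(\sqrt nP-zI)=\frac{\det M_z(A)}{\prod_kd_k(A)},\qquad\text{where}\quad M_z(A)=\frac{A}{\sqrt n}-zD(d(A)).
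\end{equation}
All of the dependence created by the scaling is now confined to the diagonal.

\subsection{Diagonal weights computed from the matrix}
We next isolate the two properties of $d$ that we need. A \textit{probe of size $K$} is a tuple $\tau=(i,j_1,\dots,j_K)$ of distinct indices, and its \textit{probed entries} are $A_{ij_1},\dots,A_{ij_K}$. Let $\mathcal N(A,\tau,b)$ be the set of nonnegative matrices obtained from $A$ by changing each probed entry by at most $b$.

\begin{defn}[Stable weights]\label{def:stable}
For each $n$, let $d$ be a measurable map from nonnegative $n\times n$ matrices to $(0,\infty)^n$. We call $d$ \textit{stable} if the following hold.
\begin{enumerate}
\item[(S1)] $\|d(A)-\one\|_\infty=o_p(1)$ and $\|d(A)-\one\|_2=O_p(1)$.
\item[(S2)] Fix any $K\geq1$ and $b>0$, and let $\tau$ be a uniformly random probe of size $K$, independent of $A$. Then there is a deterministic sequence $\varepsilon_n\to0$ such that, with high probability, every $A'\in\mathcal N(A,\tau,b)$ satisfies
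\begin{equation}\label{eq:stable}
|d_k(A')-d_k(A)|\leq
\begin{cases}
\varepsilon_n\,n^{-1/2},&k\in\tau,\\
\varepsilon_n\,n^{-3/2},&k\notin\tau.
\end{cases}
\end{equation}
\end{enumerate}
\end{defn}

No independence between $d$ and $A$ is required. For any such map we define $M_z(A)$ as in~\eqref{eq:M}.

\begin{thm}[Smallest singular value under stable weights]\label{thm:smin}
Assume Condition~\ref{cond:model}, and let $d$ be stable. For every fixed $z\in\mathbb C$, we have $s_n(M_z(A))\geq n^{-2}$ with high probability.
\end{thm}

We prove this in Appendix~\ref{app:smin}. As in Rudelson and Vershynin~\cite{rv}, we first show that approximate null vectors are spread out, for which we use the random rounding method of Livshyts~\cite{livshyts}. The usual next step is to fix a vector orthogonal to all rows but one. That step is unavailable here, since resampling one row changes every row of $M_z(A)$. Instead, we compare two nearly singular matrices that arise from different values of the probed entries. A comparison of this kind was used for regular digraphs in~\cite{lltty}.

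Adding a bound on the intermediate singular values gives the following result, which is proved in Appendix~\ref{app:replace}.

\begin{thm}[Stable weights do not affect the spectral distribution]\label{thm:replace}
Assume Condition~\ref{cond:model}, and let $d$ be stable. Then
\[
\mu_{D(d(A))^{-1}A/\sqrt n}\ \approx\ \mu_{A/\sqrt n}.
\]
\end{thm}

\subsection{Stability of the scaling factors}
It remains to check Definition~\ref{def:stable} for the weights~\eqref{eq:weights}. Since $A$ may contain zeros, the existence of the scaling is part of the claim.

\begin{lem}[Existence and stability of the scaling factors]\label{lem:stable}
Assume Condition~\ref{cond:model} and~\eqref{eq:balanced}. With high probability,~\eqref{eq:scaling} has a positive solution that is unique up to $(x,y)\mapsto(tx,y/t)$. It can be normalized so that $h=(x,y)-\one\in\mathbb R^{2n}$ satisfies
\begin{equation}\label{eq:hbounds}
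\|h\|_\infty=o_p(1),\qquad\|h\|_2=O_p(1).
\end{equation}
Moreover, the weights~\eqref{eq:weights} are stable.
\end{lem}

The proof, given in Appendix~\ref{app:stable}, applies one contraction argument twice. The first application constructs $x$ and $y$. The second corrects them after the probed entries are changed. Together with Theorem~\ref{thm:replace} and the reduction in Section~\ref{sec:reduction}, the lemma proves our main result.

\begin{thm}[Spectral equivalence of $P$ and $\widetilde P$]\label{thm:main}
Under Condition~\ref{cond:model}, the Sinkhorn scaling $P$ exists and is unique with high probability, and
\[
\mu_{\sqrt nP}\ \approx\ \mu_{\sqrt n\widetilde P},
\]
where $\widetilde P$ is defined in~\eqref{eq:population}.
\end{thm}

Thus, every limit theorem for $\mu_{\sqrt n\widetilde P}$ transfers to the Sinkhorn scaling. If the entries are i.i.d.\ with mean $1$ and $r=c=\one$, then $\widetilde P=A/n$, and the classical circular law applies.

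\begin{cor}[Circular law for Sinkhorn scaling]\label{cor:circular}
Let the entries of $A$ be i.i.d.\ copies of a nonnegative random variable with mean $1$ and variance $\sigma^2\in(0,\infty)$, and let $P$ be the doubly stochastic scaling of $A$. Then $\mu_{\sqrt nP/\sigma}$ converges weakly, in probability, to the uniform distribution on the unit disk.
\end{cor}

The assumption of unit mean is only a normalization, as $P$ is unchanged when $A$ is multiplied by a positive constant. For Bernoulli entries with parameter $p\in(0,1)$, for instance, the eigenvalues of $P$ fill a disk of radius $\sqrt{(1-p)/(pn)}$. More generally, the corollary remains valid if the rows and columns of $A$ are first multiplied by arbitrary positive numbers.

\section{Beyond the bulk and two-sided scaling}\label{sec:beyond}
\subsection{The second eigenvalue}
A doubly stochastic matrix always has the eigenvalue $1$, and Corollary~\ref{cor:circular} does not exclude further outliers. With a fourth moment there are none.

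\begin{thm}[Limit of the second eigenvalue]\label{thm:second}
In the setting of Corollary~\ref{cor:circular}, suppose also that $\E A_{11}^4<\infty$. Then $\sqrt n\,|\lambda_2(P)|\to\sigma$ in probability.
\end{thm}

Appendix~\ref{app:second} derives this from~\eqref{eq:hbounds} and known estimates for powers of i.i.d.\ matrices.

\subsection{Row normalization without a density}
Theorem~\ref{thm:replace} also applies to the random Markov matrices of~\cite{bcc}.

\begin{cor}[Circular law for random Markov matrices]\label{cor:markov}
Let $A$ be as in Corollary~\ref{cor:circular}. Then $Q=D(A\one)^{-1}A$ is well defined with high probability, and $\mu_{\sqrt nQ/\sigma}$ converges weakly, in probability, to the uniform distribution on the unit disk.
\end{cor}
\begin{proof}
Take $d(A)=A\one/n$ when this vector is positive, and $d(A)=\one$ otherwise. Property (S1) follows from $\E\|A\one/n-\one\|_2^2=\sigma^2$ and Lemma~\ref{lem:basic}(d) below. Changing the probed entries affects only the $i$-th row sum, by at most $Kb$, so (S2) holds as well. Now apply Theorem~\ref{thm:replace} and the classical circular law.
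\end{proof}

\section{Discussion}
Our results show that the dependence introduced by matrix scaling is invisible in the global eigenvalue distribution. The scaling equations enter only through Definition~\ref{def:stable}, so another diagonal normalization can be treated by verifying the same two estimates.

The results have three limitations. First, our limits hold in probability, whereas~\cite{bcc} obtains almost sure convergence under its density assumption. Second, we do not know whether the fourth moment in Theorem~\ref{thm:second} is needed. Third, Condition~\ref{cond:model} excludes matrices whose proportion of nonzero entries tends to zero. In that regime each entry has more influence on the scaling factors, and our argument would require finer information on approximate null vectors.

\begin{appendices}

\section{Consequences of Condition~\ref{cond:model}}
\begin{lem}\label{lem:basic}
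Under Condition~\ref{cond:model}, the following hold.
\begin{enumerate}
\item[(a)] There are constants $a,p>0$ such that $\Pr\{|A_{ij}-A_{ij}'|\geq a\}\geq p$, where $A_{ij}'$ is an independent copy of $A_{ij}$.
\item[(b)] There is a constant $C$ such that $\|A\|_F^2\leq Cn^2$ with high probability.
\item[(c)] We have $\max_{i,j}A_{ij}=o_p(n)$. A row or column whose index is chosen independently of $A$ has Euclidean norm $O_p(\sqrt n)$ and largest entry $o_p(\sqrt n)$.
\item[(d)] The quantities $\|A-\E A\|_2$, $\|(A-\E A)\one\|_\infty$, and $\|(A-\E A)^T\one\|_\infty$ are all $o_p(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The variables $\eta=A_{ij}-A_{ij}'$ satisfy $\E\eta^2\geq2\kappa$, and their squares are uniformly integrable. Choose $t$ with $\E[\eta^2\ind(|\eta|>t)]\leq\kappa/2$, and put $a=\sqrt{\kappa/2}$. Then $2\kappa\leq\kappa+t^2\Pr\{|\eta|\geq a\}$.

(b) This is the weak law of large numbers for the independent, uniformly integrable variables $A_{ij}^2$.

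(c) Use $\Pr\{A_{ij}>t\}\leq\omega(t)/t^2$ and a union bound, with $t=\epsilon n$ for the whole matrix and $t=\epsilon\sqrt n$ for one row or column. The bound on the Euclidean norm is Markov's inequality.

(d) Write $A-\E A=G+H$, where $G_{ij}$ is the centered version of $A_{ij}\ind(A_{ij}\leq t)$. For fixed $t$, we have $\E\|G\|_2^4\leq\E\operatorname{tr}[(GG^T)^2]\leq2t^4n^3$. Hoeffding's inequality shows that $\|G\one\|_\infty$ and $\|G^T\one\|_\infty$ are $o_p(n)$. Each of $\|H\|_F^2$, $\|H\one\|_2^2$, and $\|H^T\one\|_2^2$ has expectation at most $\omega(t)n^2$. Let $n\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smin}}\label{app:smin}
Fix $z$, and write $B=A/\sqrt n-zI$. Call a unit vector in $\mathbb C^n$ \textit{$\gamma$-spread} if at least $\gamma n$ of its coordinates have modulus at least $\gamma/\sqrt n$.

\subsection{Approximate null vectors are spread}
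\begin{lem}\label{lem:spread}
There is a constant $\gamma\in(0,1)$ such that, with high probability, every unit vector $v$ with $\|Bv\|_2\leq\gamma$ or $\|B^*v\|_2\leq\gamma$ is $\gamma$-spread.
\end{lem}
\begin{proof}
Since $A^T$ also satisfies Condition~\ref{cond:model}, it suffices to treat $B$.

We first consider a fixed unit vector $w$. Let $\eta_j=A_{ij}-A_{ij}'$ as in Lemma~\ref{lem:basic}(a), and put $Z=\sum_j\eta_jw_j$ and $V=\sum_j\eta_j^2|w_j|^2$. The variable $\sum_j|w_j|^2\ind(|\eta_j|\geq a)$ lies in $[0,1]$ and has mean at least $p$. Hence $V\geq a^2p/2$ with probability at least $p/2$.

Given the moduli $|\eta_j|$, the variable $Z$ is a sum with independent symmetric signs. Its second absolute moment is $V$ and its fourth is at most $3V^2$. By the Paley--Zygmund inequality, $|Z|^2\geq V/2$ with conditional probability at least $1/12$. It follows that for every $\zeta\in\mathbb C$,
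\[
\Pr\Big\{\Big|\sum_jA_{ij}w_j-\zeta\Big|<\frac{a\sqrt p}{4}\Big\}^2\leq\Pr\Big\{|Z|<\frac{a\sqrt p}{2}\Big\}\leq1-\frac p{24}.
\]
The coordinates of $Bw$ are independent. Chernoff's inequality therefore provides a constant $\theta\in(0,1)$ such that
\begin{equation}\label{eq:single}
\Pr\{\|Bw\|_2\leq\theta\}\leq e^{-\theta n}\qquad\text{for every fixed $w$ with }\|w\|_2\geq1/2.
\end{equation}

By Lemma~\ref{lem:basic}(b), we may assume that $\|B\|_F^2\leq C_1n$ for a constant $C_1$. Choose $\beta\in(0,1/4]$ with $2C_1\beta^2\leq\theta^2/4$. Let $\gamma\leq\theta/2$, and suppose that a unit vector $v$ with $\|Bv\|_2\leq\gamma$ is not $\gamma$-spread. Then
\[
\|v\|_1\leq\sqrt{\gamma n}+\gamma\sqrt n\leq2\sqrt{\gamma n}.
\]
Round the real and imaginary parts of each coordinate of $v$ to an adjacent point of $(\beta/\sqrt n)\mathbb Z$, independently and without bias. The resulting vector $w$ satisfies $\|w-v\|_2\leq\sqrt2\beta\leq1/2$. Taking expectations over the rounding only,
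\[
\E\|B(w-v)\|_2^2\leq\frac{C_1\beta^2}{2},\qquad \E\big(\|\operatorname{Re}w\|_1+\|\operatorname{Im}w\|_1\big)\leq\sqrt2\|v\|_1\leq3\sqrt{\gamma n}.
\]
By Markov's inequality, there is an outcome in which neither quantity exceeds four times its bound. For this outcome, $\|Bw\|_2\leq\theta$, and the integer vector $(\sqrt n/\beta)(\operatorname{Re}w,\operatorname{Im}w)$ has $\ell_1$ norm at most $s=\lfloor12\sqrt\gamma\,n/\beta\rfloor$.

There are at most $2^s\binom{2n+s}{s}$ such integer vectors. If $\gamma$ is a small enough constant, this number is at most $e^{\theta n/2}$. A union bound in~\eqref{eq:single} finishes the proof.
\end{proof}

\subsection{Comparing two nearly singular matrices}
Choose measurably a pair $u(A),v(A)$ of left and right unit singular vectors for $s_n(M_z(A))$. Let $\pi_n=\Pr\{s_n(M_z(A))<n^{-2}\}$. By (S1), we have $\|M_z(A)-B\|_2=o_p(1)$. Hence, by Lemma~\ref{lem:spread}, the event
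\begin{equation}\label{eq:bad}
s_n(M_z(A))<n^{-2},\quad\text{and both $u(A)$ and $v(A)$ are $\gamma$-spread},
\end{equation}
has probability $\pi_n-o(1)$.

Fix an integer $K\geq24/\gamma$, and set $L^2=8(K+1)/\gamma$. Let $\tau=(i,j_1,\dots,j_K)$ be a uniformly random probe, independent of $A$. Choose a constant $b$ so large that some probed entry exceeds $b$ with probability at most $K^{-1/2}$. Let $\mathcal E$ be the set of pairs $(A,\tau)$ with the following properties:
\begin{enumerate}
\item[(i)] $s_n(M_z(A))<n^{-2}$;
\item[(ii)] $|u_i(A)|\geq\gamma/\sqrt n$, and $|v_{j_\ell}(A)|\geq\gamma/\sqrt n$ for at least $\gamma K/2$ values of $\ell$;
\item[(iii)] $|u_k(A)|\leq L/\sqrt n$ and $|v_k(A)|\leq L/\sqrt n$ for all $k\in\tau$;
\item[(iv)] all probed entries are at most $b$, and the high probability event in (S2) holds.
\end{enumerate}
We bound $\Pr(\mathcal E)$ from both sides.

\paragraph{Lower bound.} Fix $A$ satisfying~\eqref{eq:bad}. The first requirement in (ii) has probability at least $\gamma$. Given $i$, the number of $\ell$ with $|v_{j_\ell}|\geq\gamma/\sqrt n$ is hypergeometric. For large $n$ its mean is at least $3\gamma K/4$, and its variance is at most its mean. By Chebyshev's inequality, it is smaller than $\gamma K/2$ with probability at most $12/(\gamma K)\leq1/2$. Thus (ii) holds with probability at least $\gamma/2$.

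Since $u$ and $v$ are unit vectors, (iii) fails with probability at most $2(K+1)/L^2=\gamma/4$. Averaging over $A$ and subtracting the probability that (iv) fails, we get
\begin{equation}\label{eq:lower}
\Pr(\mathcal E)\geq\frac\gamma4\,\pi_n-K^{-1/2}-o(1).
\end{equation}

\paragraph{Upper bound.} Condition on $\tau$ and on all entries that are not probed. If no values of the probed entries produce a pair in $\mathcal E$, the conditional probability of $\mathcal E$ is zero. Otherwise, fix one such matrix $A^0$ and put $v=v(A^0)$. This vector does not depend on the realized values of the probed entries.

Suppose that the realized matrix $A$ also satisfies $(A,\tau)\in\mathcal E$, and put $u=u(A)$. By (i), both $\|u^*M_z(A)\|_2$ and $\|M_z(A^0)v\|_2$ are less than $n^{-2}$. Therefore, the quantity
\begin{equation}\label{eq:twopoint}
u^*\big(M_z(A)-M_z(A^0)\big)v=\frac{\bar u_i}{\sqrt n}\sum_{\ell=1}^K(A_{ij_\ell}-A^0_{ij_\ell})v_{j_\ell}-z\sum_{k=1}^n\bar u_kv_k\big(d_k(A)-d_k(A^0)\big)
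\end{equation}
has modulus at most $2n^{-2}$.

By (iv), we have $A\in\mathcal N(A^0,\tau,b)$, so~\eqref{eq:stable} applies to this pair of matrices. For $k\in\tau$, property (iii) for $A$ and for $A^0$ gives $|u_kv_k|\leq L^2/n$. For the other indices we use $\sum_k|u_kv_k|\leq1$. The last sum in~\eqref{eq:twopoint} is thus at most $((K+1)L^2+1)\varepsilon_nn^{-3/2}$ in modulus. Writing $w_\ell=\sqrt n\,v_{j_\ell}$ and using $|u_i|\geq\gamma/\sqrt n$, we obtain
\begin{equation}\label{eq:smallball}
\Big|\sum_{\ell=1}^K(A_{ij_\ell}-A^0_{ij_\ell})w_\ell\Big|\leq\frac{2n^{-1/2}+|z|\big((K+1)L^2+1\big)\varepsilon_n}{\gamma}.
\end{equation}
The right-hand side is deterministic and tends to $0$.

For a real random variable $Z$, let $\mathcal L(Z,\lambda)=\sup_t\Pr\{t\leq Z\leq t+\lambda\}$. The Kolmogorov--Rogozin inequality~\cite{rogozin} states that independent real variables $Z_\ell$ satisfy
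\[
\mathcal L\Big(\sum_\ell Z_\ell,\lambda\Big)\leq C_0\Big(\sum_\ell\big(1-\mathcal L(Z_\ell,\lambda)\big)\Big)^{-1/2},
\]
where $C_0$ is an absolute constant. By (ii) for $A^0$, either at least $\gamma K/4$ of the $w_\ell$ satisfy $|\operatorname{Re}w_\ell|\geq\gamma/2$, or the same is true of the imaginary parts. The two cases are symmetric, so consider the first and take $Z_\ell=A_{ij_\ell}\operatorname{Re}w_\ell$. For each of these indices, Lemma~\ref{lem:basic}(a) gives
\[
\mathcal L(Z_\ell,\gamma a/4)\leq\mathcal L(A_{ij_\ell},a/2)\leq\sqrt{1-p}.
\]
For large $n$, inequality~\eqref{eq:smallball} confines $\sum_\ell Z_\ell$ to a fixed interval of length $\gamma a/4$. Hence the conditional probability of $\mathcal E$ is at most $C_2K^{-1/2}$, where $C_2$ depends only on $\gamma$ and $p$.

The same bound holds for $\Pr(\mathcal E)$. Combining it with~\eqref{eq:lower} gives
\[
\limsup_{n\to\infty}\pi_n\leq\frac{4(C_2+1)}{\gamma\sqrt K}.
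\]
Since $K$ can be arbitrarily large, $\pi_n\to0$. \qed

\section{Proof of Theorem~\ref{thm:replace}}\label{app:replace}
Fix $z$, and write $M=M_z(A)$ and $B=A/\sqrt n-zI$. The next lemma follows the argument of Tao and Vu~\cite{taovu}. We include the proof because our entries are not identically distributed.

\begin{lem}\label{lem:intermediate}
There is a constant $c_0>0$ such that, with high probability, $s_{n-k}(B)\geq c_0k/n$ for all $n^{0.99}\leq k\leq n-1$.
\end{lem}
\begin{proof}
Fix $k$, and let $B'$ consist of the first $n-\lceil k/2\rceil$ rows of $\sqrt nB$. Let $R$ be its $i$-th row, and condition on the span $H$ of its other rows. Let $J=\{j:A_{ij}\leq n^{0.1}\}$. The complement of $J$ has expected size $O(n^{0.8})$. By Hoeffding's inequality, its size is at most $n^{0.9}$, except with probability at most $e^{-n^{0.7}}$.

Condition on such a set $J$. The entries indexed by $J$ remain independent and lie in $[0,n^{0.1}]$. By uniform integrability, their conditional variances are at least $\kappa/2$ for large $n$. Let $\Pi$ be the orthogonal projection onto the vectors in $H^\perp$ that are supported on $J$. Its rank is at least $k/2-n^{0.9}\geq k/4$, so
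\[
\operatorname{dist}(R,H)\geq\|\Pi R\|_2,\qquad\E\|\Pi R\|_2^2\geq\frac\kappa2\operatorname{tr}\Pi\geq\frac{\kappa k}{8}.
\]
Talagrand's inequality~\cite{talagrand} says that a convex $1$-Lipschitz function of independent variables in $[0,t]$ deviates from its median by $s$ or more with probability at most $4e^{-s^2/(4t^2)}$. Applying it to $\|\Pi R\|_2$ with $t=n^{0.1}$ shows that $\operatorname{dist}(R,H)^2\geq\kappa k/16$, except with probability at most $e^{-n^{0.7}}$. With high probability, this bound holds for all $i$ and $k$ at once.

For a matrix with linearly independent rows, the sum of the inverse squared singular values equals the sum of the inverse squared distances from each row to the span of the others. At least $k/2$ singular values of $B'$ are at most $s_{n-k}(B')$. Thus,
\[
\frac k2\,s_{n-k}(B')^{-2}\leq\frac{16n}{\kappa k}.
\]
The lemma follows from $\sqrt n\,s_{n-k}(B)\geq s_{n-k}(B')$.
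\end{proof}

Let $k_0=\lceil n^{0.99}\rceil$. By (S1),
\[
s_{k_0+1}(M-B)\leq\frac{\|M-B\|_F}{\sqrt{k_0}}=O_p(n^{-0.49}).
\]
Weyl's inequality and Lemma~\ref{lem:intermediate} imply that, with high probability,
\[
s_{n-k}(M)\geq s_{n-k+k_0}(B)-s_{k_0+1}(M-B)\geq\frac{c_0k}{4n}\qquad(2k_0\leq k\leq n-1).
\]
Theorem~\ref{thm:smin} applies both to $d$ and to the constant weights $\one$. So all singular values of $M$ and $B$ are at least $n^{-2}$ with high probability.

For $\epsilon\in(0,1)$, define $f_\epsilon(s)=\log\max\{s,\epsilon\}$. On the events above, both $N=M$ and $N=B$ satisfy
\[
0\leq\frac1n\sum_{k=1}^nf_\epsilon(s_k(N))-\frac1n\log|\det N|\leq\frac{4k_0\log n}{n}+\frac1n\sum_{k\geq1}\log_+\frac{4\epsilon n}{c_0k}\leq o(1)+\frac{4\epsilon}{c_0}.
\]
Since $f_\epsilon$ is $\epsilon^{-1}$-Lipschitz, we also have
\[
\max_k|f_\epsilon(s_k(M))-f_\epsilon(s_k(B))|\leq\epsilon^{-1}\|M-B\|_2=o_p(1).
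\]
Letting $n\to\infty$ and then $\epsilon\to0$ yields $n^{-1}(\log|\det M|-\log|\det B|)=o_p(1)$.

Finally, (S1) gives $n^{-1}\sum_k\log d_k=o_p(1)$. Hence~\eqref{eq:replacement} holds for the matrices $D(d)^{-1}A/\sqrt n$ and $A/\sqrt n$, for every $z$. The required bound on their Frobenius norms follows from (S1) and Lemma~\ref{lem:basic}(b). The replacement principle completes the proof. \qed

\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}
\subsection{A deterministic perturbation bound}
Let $m=(r,c)\in\mathbb R^{2n}$ and $e=(\one,-\one)/\sqrt{2n}$. For a nonnegative $n\times n$ matrix $S$, define
\[
W=\begin{bmatrix}0&S\\S^T&0\end{bmatrix},\qquad q=m-W\one,\qquad\tilde q=D(m)^{-1}q,\qquad T=D(m)+W+ee^T.
\]
Thus $q$ lists the errors in the row and column sums of $S$. Let $\nu$ be the largest Euclidean norm of a row of $W$, so that $\|Wg\|_\infty\leq\nu\|g\|_2$ for every vector $g$.

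\begin{lem}\label{lem:contraction}
Suppose that for some $\delta\in(0,\kappa]$,
\begin{equation}\label{eq:hyp}
T\succeq\delta I\qquad\text{and}\qquad\|q\|_\infty+\frac{4\nu\|q\|_2}{\delta}\leq\frac\delta2.
\end{equation}
Then there is $h\in\mathbb R^{2n}$ such that $(x,y)=\one+h$ is positive and $D(x)SD(y)$ has row sums $r$ and column sums $c$. These factors are unique up to $(x,y)\mapsto(tx,y/t)$, and
\begin{gather}
\|h\|_2\leq\frac2\delta\|q\|_2,\qquad|h_k|\leq\frac2\delta\big(|q_k|+|(Wh)_k|\big)\quad\text{for all }k,\label{eq:first}\\
\delta\|h-\tilde q\|_2\leq\|q\|_\infty\|h\|_2+\nu\|h\|_2^2+\|W\tilde q\|_2+|e^T\tilde q|.\label{eq:refined}
\end{gather}
\end{lem}
\begin{proof}
Let $\circ$ denote the entrywise product, and set $N(h)=q+h\circ q-h\circ Wh$. After scaling by $\one+h$, the vector of errors in the row and column sums is
\[
F(h)=(\one+h)\circ W(\one+h)-m=Th-N(h)-ee^Th.
\]
On the ball $\|h\|_2\leq2\|q\|_2/\delta$, we have
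\[
\|N(h)-N(h')\|_2\leq\big(\|q\|_\infty+\nu\|h\|_2+\nu\|h'\|_2\big)\|h-h'\|_2\leq\frac\delta2\|h-h'\|_2.
\]
Since $N(0)=q$, the map $T^{-1}N$ sends this ball into itself and is a contraction. At its fixed point, $F(h)=-ee^Th$. The row sums and column sums of any matrix have the same total, as do $r$ and $c$, so $e^TF(h)=0$. Hence $e^Th=0$ and $F(h)=0$.

The equation $F(h)=0$ reads
\[
(1+h_k)\big(m_k-q_k+(Wh)_k\big)=m_k.
\]
Here $m_k\geq\delta$ and $|q_k|+|(Wh)_k|\leq\delta/2$. This proves positivity and~\eqref{eq:first}. Inequality~\eqref{eq:refined} follows from the identity
\[
T(h-\tilde q)=h\circ q-h\circ Wh-W\tilde q-ee^T\tilde q.
\]

For uniqueness, we first show that the bipartite graph of positive entries of $S$ is connected. Otherwise, the restrictions of $e$ to its components would span a space containing a unit vector $g$ orthogonal to $e$. This vector satisfies
\[
g^T\big(D(W\one)+W\big)g=\sum_{i,j}S_{ij}(g_i+g_{n+j})^2=0.
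\]
Then $g^TTg=g^TD(q)g\leq\delta/2$, contradicting~\eqref{eq:hyp}.

Now suppose that $(\alpha\circ x,\beta\circ y)$ is another positive solution. Each $1/\alpha_i$ is a weighted average of the $\beta_j$ over the neighbors of $i$, and each $1/\beta_j$ is a weighted average of the $\alpha_i$ over the neighbors of $j$. With $t=\max_j\beta_j$, it follows that $\alpha_i\geq1/t$ for all $i$. If $\beta_j=t$, then $\alpha_i=1/t$ at every neighbor $i$ of $j$, and in turn $\beta$ equals $t$ at every neighbor of $i$. By connectivity, $\beta=t\one$ and $\alpha=\one/t$.
\end{proof}

The first hypothesis in~\eqref{eq:hyp} is easy to check near the mean. For $S=\E A/n$, assumption~\eqref{eq:balanced} gives
\[
g^TTg=\frac1n\sum_{i,j}(\E A_{ij})(g_i+g_{n+j})^2+(e^Tg)^2\geq\kappa\big(\|g\|_2^2-(e^Tg)^2\big)+(e^Tg)^2\geq\kappa\|g\|_2^2.
\]
Consequently, $T\succeq(\kappa/2)I$ whenever $\|S-\E A/n\|_2\leq\kappa/2$. We take $\delta=\kappa/2$ from now on.

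\subsection{Existence and property (S1)}
Take $S=A/n$. Lemma~\ref{lem:basic}(d) gives $\|S-\E A/n\|_2=o_p(1)$ and $\|q\|_\infty=o_p(1)$. Also,
\[
\E\|q\|_2^2=\frac{2}{n^2}\sum_{i,j}\operatorname{Var}A_{ij}=O(1),\qquad\nu^2\leq\|W\one\|_\infty\max_{i,j}S_{ij}=o_p(1),
\]
where the last estimate uses Lemma~\ref{lem:basic}(c). Therefore, Lemma~\ref{lem:contraction} applies with high probability. By~\eqref{eq:first}, we get $\|h\|_2=O_p(1)$ and
\[
\|h\|_\infty\leq\frac2\delta\big(\|q\|_\infty+\nu\|h\|_2\big)=o_p(1).
\]
This proves~\eqref{eq:hbounds}. Property (S1) follows because $d_k=(1+h_k)^{-1}(1+h_{n+k})^{-1}$.

\subsection{Property (S2)}
Let $x,y$ be the factors just constructed, and let $A'\in\mathcal N(A,\tau,b)$. We apply Lemma~\ref{lem:contraction} to
\[
S'=n^{-1}D(x)A'D(y),
\]
marking the associated quantities with a prime. All of the following estimates are uniform in $A'$.

The matrix $S'$ differs from $P$ only at the $K$ probed positions, and there by $O_p(1/n)$. Hence $q'$ is supported on $\mathcal I=\{i,n+j_1,\dots,n+j_K\}$, and $\|q'\|_1=O_p(1/n)$. The same is true of $\tilde q'$. By~\eqref{eq:hbounds} and the estimates for $A/n$, we have $\|S'-\E A/n\|_2=o_p(1)$ and $\nu'=o_p(1)$. So the lemma applies with high probability, and $\|h'\|_2=O_p(1/n)$.

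The columns of $W'$ indexed by $\mathcal I$ are formed from row $i$ and columns $j_1,\dots,j_K$ of $S'$. Since $\tau$ is independent of $A$, Lemma~\ref{lem:basic}(c) shows that they have Euclidean norm $O_p(n^{-1/2})$ and largest entry $o_p(n^{-1/2})$. Therefore,
\[
\|W'\tilde q'\|_2=O_p(n^{-3/2}),\qquad\|W'\tilde q'\|_\infty=o_p(n^{-3/2}),\qquad|e^T\tilde q'|=O_p(n^{-3/2}).
\]
Substituting into~\eqref{eq:refined} gives $\|h'-\tilde q'\|_2=O_p(n^{-3/2})$. It follows that
\[
\|W'h'\|_\infty\leq\|W'\tilde q'\|_\infty+\nu'\|h'-\tilde q'\|_2=o_p(n^{-3/2}).
\]
By~\eqref{eq:first}, we conclude that
\[
\max_{k\in\mathcal I}|h_k'|=O_p(1/n),\qquad\max_{k\notin\mathcal I}|h_k'|=o_p(n^{-3/2}).
\]
The uniqueness statement in Lemma~\ref{lem:contraction} identifies the weights of $A'$ as
\[
d_k(A')=\frac{d_k(A)}{(1+h_k')(1+h_{n+k}')}.
\]
If $k\notin\tau$, then neither $k$ nor $n+k$ belongs to $\mathcal I$. Hence~\eqref{eq:stable} holds with high probability, provided that $\varepsilon_n$ tends to zero slowly enough. \qed

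\section{Proof of Theorem~\ref{thm:second}}\label{app:second}
Corollary~\ref{cor:circular} implies that $\sqrt n|\lambda_2(P)|\geq\sigma-o_p(1)$, so only the upper bound remains. Let
\[
\phi=\one/\sqrt n,\qquad\Pi=I-\phi\phi^T,\qquad X=\frac{A-\one\one^T}{\sigma\sqrt n}.
\]
We use two facts about i.i.d.\ matrices with a finite fourth moment. For each fixed $k\geq1$, we have $\|X^k\|_2\leq k+1+o_p(1)$ by~\cite{baiyin}, and $\phi^TX^k\phi=o_p(1)$ by~\cite[Lemma~2.3]{tao}.

Because $P$ is doubly stochastic, $P=\phi\phi^T+\Pi P\Pi$. Thus $|\lambda_2(P)|$ is the spectral radius of $\Pi P\Pi$. By~\eqref{eq:hbounds}, both $\|\Pi x\|_2$ and $\|\Pi y\|_2$ are $O_p(1)$, and
\[
\frac{\sqrt n}{\sigma}\Pi P\Pi=\Pi D(x)XD(y)\Pi+\frac{(\Pi x)(\Pi y)^T}{\sigma\sqrt n}=\Pi X\Pi+o_p(1)
\]
in operator norm.

In $(\Pi X\Pi)^k=\Pi X\Pi X\cdots X\Pi$, expand each of the $k-1$ inner projections as $I-\phi\phi^T$. A term with two or more factors $\phi\phi^T$ contains a scalar $\phi^TX^\ell\phi$ with $\ell\geq1$, and is therefore $o_p(1)$. The remaining terms give
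\[
\|(\Pi X\Pi)^k\|_2\leq\|X^k\|_2+\sum_{\ell=1}^{k-1}\|X^\ell\|_2\|X^{k-\ell}\|_2+o_p(1)\leq(k+1)^3+o_p(1).
\]
Hence $\sqrt n|\lambda_2(P)|/\sigma\leq(k+1)^{3/k}+o_p(1)$ for every fixed $k$. Letting $k\to\infty$ proves the theorem. \qed

\end{appendices}

\end{document}
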